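\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\head}[1]{\par\medskip\noindent{\sl\underline{#1}:}\ }

\title{An exact criterion for the Veltman conditions and the heavy Higgs masses in type II seesaw models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the one-loop Veltman conditions of a renormalisable theory with any number of scalars can be solved by a non-negative quartic potential. If $D\neq0$ is the matrix of Yukawa minus gauge contributions, a solution exists if and only if $\Tr(\sqrt{1+tD}-1)\ge4$ for some $t>0$, and it can then be chosen as a perfect square. In the type II seesaw model this gives a sharp lower bound on the triplet Yukawa coupling. The bound involves no quartic coupling, and further scalars without Yukawa couplings cannot relax it. The light spectrum previously attributed to these conditions, with $m_{H^\pm}\le288$ GeV and $m_{H^{\pm\pm}}\le351$ GeV, is excluded. Using one-loop running, the leading-order $\mu\to e\gamma$ rate and $\sum m_\nu\le0.12$ eV, we show that $H^0$, $A^0$, $H^\pm$ and $H^{\pm\pm}$ are all heavier than 8.3 TeV, for any cutoff up to the Planck mass.
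\end{abstract}

\section{Introduction}

With a Higgs boson at 125 GeV the Standard Model (SM) is complete, but it explains neither the stability of the weak scale nor the neutrino masses. The type II seesaw model, or Higgs triplet model (HTM), bears on both questions. Its triplet gives mass to the neutrinos, and its loops may cancel the quadratic divergences as proposed by Veltman \cite{Veltman}.

Chabab, Capdequi Peyran\`ere and Rahili \cite{CCR} scanned the modified Veltman conditions (mVC) of this model over two quartic couplings. They reported $m_{H^\pm}\le288$ GeV, $m_{H^{\pm\pm}}\le351$ GeV and $m_{H^0}\simeq m_{A^0}\simeq207$ GeV. Chakraborty and Kundu \cite{CK} had observed earlier that, at the weak scale, stability and the mVC require a triplet Yukawa coupling of order one. They took it flavour universal and allowed masses down to about 400 GeV. Later work treats the doublet condition with the triplet integrated out \cite{DK}, or the finite correction to the Higgs mass together with lepton flavour violation \cite{DVR}. A conflict between stability and the Veltman conditions is also known in the inert doublet model \cite{Khan}. All these analyses concern particular potentials, and we know of no general solvability criterion.

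In this work we prove such a criterion, necessary and sufficient, for every renormalisable theory. We apply it to the HTM and to all its extensions by scalars without Yukawa couplings. We then follow the resulting bound from an arbitrary cutoff down to the triplet mass. The mVC turn out to bound the heavy Higgs masses from below, and not from above. All the derivations are analytic.

\section{Type II Seesaw Model and Heavy Higgs Masses}

The scalars are a doublet $H$ and a $Y=2$ triplet $\Delta$, written as a traceless $2\times2$ matrix. In the notation of \cite{CCR,Arhrib},
\begin{align}
V&=-m_H^2H^\dagger H+M_\Delta^2\Tr\Delta^\dagger\Delta+[\mu H^Ti\sigma^2\Delta^\dagger H+{\rm h.c.}]+V_4,\nonumber\\
V_4&=\frac\lambda4(H^\dagger H)^2+\lambda_1H^\dagger H\Tr\Delta^\dagger\Delta+\lambda_2(\Tr\Delta^\dagger\Delta)^2+\lambda_3\Tr(\Delta^\dagger\Delta)^2+\lambda_4H^\dagger\Delta\Delta^\dagger H .
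\end{align}
Among the Yukawa couplings we keep that of the top quark, $y$, and the term $-f_{ij}L_i^TCi\sigma^2\Delta L_j+{\rm h.c.}$ We write
\begin{equation}
\kappa=2\lambda_1+\lambda_4,\qquad \sigma=8\lambda_2+6\lambda_3,\qquad F=\Tr f^\dagger f .
\end{equation}
The neutral components have vacuum values $v_d/\sqrt2$ and $v_t/\sqrt2$, and the neutrino mass matrix is $m_\nu=\sqrt2\,v_tf$. For $v_t\ll v_d\simeq246$ GeV,
\begin{equation}
m_{H^0}^2=m_{A^0}^2=M^2\equiv\frac{\mu v_d^2}{\sqrt2\,v_t},\qquad
m_{H^\pm}^2=M^2-\frac{\lambda_4}4v_d^2,\qquad
m_{H^{\pm\pm}}^2=M^2-\frac{\lambda_4}2v_d^2 .
\label{masses}
\end{equation}
The value 207 GeV in \cite{CCR} is $2^{-1/4}v_d$, and follows from the input $\mu=v_t$.

We also allow any number of \emph{spectators}. By this we mean scalars without Yukawa couplings, in any representations of the SM gauge group and with arbitrary quartic couplings. When using measured quantities, we assume that the spectators are heavier than the top quark, do not break the electroweak symmetry and do not mix with $H$ or $\Delta$.

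\section{Theoretical and Experimental Constraints}

\head{Boundedness from below (BFB)}
We use only $V_4\ge0$. In the HTM this implies $\lambda_2+\lambda_3\ge0$ and $\lambda_2+\lambda_3/2\ge0$ \cite{Arhrib}. Adding the two gives $\sigma\ge0$.

\head{Unitarity}
Two of the conditions of \cite{Arhrib,CCR} are $|2\lambda_1+3\lambda_4|\le16\pi$ and $|2\lambda_1-\lambda_4|\le16\pi$. Hence $|\lambda_4|\le8\pi$, and the squared masses (\ref{masses}) differ by at most $4\pi v_d^2<0.77$ TeV$^2$.

\head{Running couplings}
Let $\tau=\ln(Q/m_t)/8\pi^2$, so that $0\le\tau<1/2$ up to the Planck mass. At $\tau=0$ we take $g^2=0.420$, $g'^2=0.128$, $g_s^2=1.36$ and $y^2=0.88$ \cite{Buttazzo}. We work at one loop, below any Landau pole. New scalars only add positive terms to the gauge beta functions, and neither $\Delta$ nor the spectators enter that of $y$. Therefore
\begin{equation}
\frac{dg^{-2}}{d\tau}\le\frac{19}6,\qquad\frac{dg'^{-2}}{d\tau}\le-\frac{41}6,\qquad\frac{dg_s^{-2}}{d\tau}\le7,\qquad\frac{dy^{-2}}{d\tau}\ge8g_s^2y^{-2}-\frac92 .
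\end{equation}
The first two inequalities give $41/g^2+19/g'^2\le246.1$. By the Cauchy--Schwarz inequality,
\begin{equation}
k_1g^2+k_2g'^2\ge\big(\sqrt{41k_1}+\sqrt{19k_2}\big)^2/246.1\qquad(k_1,k_2>0).
\label{CS}
\end{equation}
The third gives $g_s^2\ge1.36/z$ with $z=1+9.52\tau$. Integrating the fourth with the factor $z^{-8/7}$ then yields
\[
0.88/y^2\ge2.912\,z-1.912\,z^{8/7}.
\]
The right side is concave, equals 1 at $\tau=0$ and exceeds 2.6 at $\tau=1/2$. It is thus at least $1+3.2\tau$, while $0.420/g^2\le1+1.33\tau$. It follows that
\begin{equation}
y^2\le2.1\,g^2\qquad(m_t\le Q\le M_{\rm Pl}).
\label{ytop}
\end{equation}
In our normalisation, the one-loop equation \cite{RGE} for $X=f^\dagger f$ reads
\begin{equation}
\frac{dX}{d\tau}=X\,(6X+2F-G),\qquad G=\tfrac92g^2+\tfrac32g'^2\ge G_0\equiv1.45,
\label{RGf}
\end{equation}
where the inequality follows from (\ref{CS}). Spectators affect this equation only through $G$.

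\head{Neutrino data}
We let the parameters vary in a box containing the $3\sigma$ ranges of \cite{NuFIT}, with either mass ordering and arbitrary phases:
\begin{gather*}
0.27\le s_{12}^2\le0.35,\qquad0.020\le s_{13}^2\le0.025,\qquad0.42\le s_{23}^2\le0.61,\\
\Delta m_{21}^2\le8.1\times10^{-5}\,{\rm eV}^2,\qquad 2.40\le(m_{\max}^2-m_{\min}^2)/(10^{-3}\,{\rm eV}^2)\le2.62 .
\end{gather*}
In this box $|\Delta m_{31}^2-s_{12}^2\Delta m_{21}^2|\ge2.34\times10^{-3}$ eV$^2$, so that
\begin{align}
|(m_\nu^\dagger m_\nu)_{e\mu}|&=c_{13}\left|s_{13}s_{23}e^{-i\delta}(\Delta m_{31}^2-s_{12}^2\Delta m_{21}^2)+s_{12}c_{12}c_{23}\Delta m_{21}^2\right|\nonumber\\
&\ge0.987\,(2.144-0.295)\times10^{-4}\,{\rm eV}^2>1.8\times10^{-4}\,{\rm eV}^2 .
\label{emu}
\end{align}
The cosmological limit $\sum m_i\le0.12$ eV \cite{Planck} requires $m_{\min}^2\le0.97\times10^{-3}$ eV$^2$ for normal ordering and $m_{\min}^2\le0.33\times10^{-3}$ eV$^2$ for inverted ordering. Hence
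\begin{equation}
\Big(m_{\max}^2,\ \sum m_i^2\Big)\le
\begin{cases}(3.59,\ 5.62)\times10^{-3}\,{\rm eV}^2&\text{normal ordering},\\ (2.95,\ 6.23)\times10^{-3}\,{\rm eV}^2&\text{inverted ordering}.\end{cases}
\label{numass}
\end{equation}
With only the laboratory limit $m_{\min}\le0.45$ eV \cite{KATRIN}, the right side becomes $(0.206,\ 0.613)$ eV$^2$.

\head{The decay $\mu\to e\gamma$}
At leading order \cite{AAS},
\begin{equation}
{\rm BR}(\mu\to e\gamma)=\frac{27\alpha\,|X_{e\mu}|^2}{64\pi G_F^2\bar M^4},\qquad\frac9{\bar M^2}=\frac8{m_{H^{\pm\pm}}^2}+\frac1{m_{H^\pm}^2}.
\end{equation}
The MEG II limit ${\rm BR}<1.5\times10^{-13}$ \cite{MEG} gives $|X_{e\mu}|<1.45\times10^{-4}(\bar M/{\rm TeV})^2$. It is well known that this bounds the product $v_t\bar M$ independently of the Majorana phases \cite{AAS,DVR}. With (\ref{emu}),
\begin{equation}
\bar M^2>1.24\ {\rm TeV}^2\times\frac{{\rm eV}^2}{2v_t^2}.
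\label{master}
\end{equation}
Since $\bar M$ lies between the two charged masses, every squared mass in (\ref{masses}) exceeds $\bar M^2-0.77$ TeV$^2$. We also have $m_{H^{\pm\pm}}^2>8\bar M^2/9$.

Here $f$ is evaluated at $Q_0=\max(M,m_t)$. Below $Q_0$ the matrix $m_\nu$ runs by an overall factor. We absorb this factor in $v_t$, which drops out of the final mass limits.

\section{Veltman Conditions}

Consider any renormalisable theory with $n$ real scalars $\phi_i$. Its one-loop quadratic divergence is
\begin{equation}
\delta V=\frac{\Lambda^2}{32\pi^2}\left[\nabla^2V+3\Tr M_V^2-2\Tr M_F^\dagger M_F\right],
\label{str}
\end{equation}
where $\nabla^2$ is the Laplacian in field space and $M_V$, $M_F$ are the field-dependent masses of the vectors and Weyl fermions \cite{Veltman,EJ}. Define the symmetric matrix $D$ by letting $\frac12\phi\cdot D\phi$ be the quadratic part of $2\Tr M_F^\dagger M_F-3\Tr M_V^2$. It depends only on the gauge and Yukawa couplings. The Veltman conditions for all the scalar masses are then
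\begin{equation}
\nabla^2V_4=\tfrac12\,\phi\cdot D\phi .
\label{VC}
\end{equation}
A spectator multiplet with Casimirs $C_A$ forms a diagonal block of $D$ with eigenvalue $-6\sum_Ag_A^2C_A\le0$.

\head{The triplet model}
In the HTM,
\begin{align*}
\nabla^2V_4&=3(\lambda+\kappa)\,H^\dagger H+2(\kappa+\sigma)\Tr\Delta^\dagger\Delta,\\
\Tr M_V^2&=\tfrac12(3g^2+g'^2)\,H^\dagger H+2(2g^2+g'^2)\Tr\Delta^\dagger\Delta,\\
\Tr M_F^\dagger M_F&=6y^2H^\dagger H+4F\Tr\Delta^\dagger\Delta .
\end{align*}
The first line agrees with \cite{CCR}. The other two are fixed by gauge invariance and by their vacuum values, $2m_W^2+m_Z^2$ and $6m_t^2+\sum m_i^2$. (Their triplet coefficients differ from those used in \cite{CK}.) Thus $D$ has the eigenvalue $3a$ four times and $2b$ six times, with
\begin{equation}
a=4y^2-\tfrac12(3g^2+g'^2),\qquad b=4F-3(2g^2+g'^2).
\end{equation}
The quadratic part of the bracket in (\ref{str}) is $T_dH^\dagger H+2T_t\Tr\Delta^\dagger\Delta$, where
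\begin{equation}
T_d=3(\lambda+\kappa-a),\qquad T_t=\kappa+\sigma-b .
\label{T}
\end{equation}

Ref.~\cite{CCR} counts the polarisations in two dimensions and omits $F$, which is negligible for its input $v_t=1$ GeV. Its expressions, which we call $\hat T_d$ and $\hat T_t$, satisfy
\begin{equation}
3\hat T_t-\hat T_d=3\sigma-3\lambda+3\Tr(I_n)\,y^2+\tfrac12(9g^2+5g'^2),
\end{equation}
where $\Tr(I_n)=2$ or 4 is the Dirac trace. For $\sigma\ge0$ and the input $\lambda=0.52$, the right side exceeds 5.9. The region reported in \cite{CCR} therefore contains no exact solution of the two conditions stated there.

We use the four-dimensional weights of (\ref{str}) from now on. The next theorem does not depend on this choice, because $D$ is arbitrary.

\head{Theorem}
{\it Let $D\ne0$ be a real symmetric matrix with eigenvalues $d_1,\dots,d_n$. The following statements are equivalent.
\begin{itemize}
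\item[(i)] Equation (\ref{VC}) has a homogeneous quartic solution $V_4\ge0$.
\item[(ii)] $\sum_iw_id_i\ge0$ for all $w_i>0$ such that $\big(\sum_iw_i\big)\big(\sum_iw_i^{-1}\big)\le(n+4)^2$.
\item[(iii)] For some $t>0$ with all $1+td_i\ge0$,
\begin{equation}
\Phi(t)\equiv\sum_i\big(\sqrt{1+td_i}-1\big)\ge4 .
\label{crit}
\end{equation}
\end{itemize}
When they hold, there is a $t>0$ with $\Phi(t)=4$, and
\begin{equation}
V_4=\frac{(\phi\cdot A\phi)^2}{16\,t},\qquad A=\sqrt{1+tD}-1,
\label{square}
\end{equation}
is a solution which respects all symmetries of the gauge and Yukawa sectors. A strictly positive solution exists if and only if $\Phi(t)>4$ for some such $t$.}

\head{Proof that (iii) implies (i)}
Since $\Phi(0)=0$, continuity gives a $t>0$ with $\Tr A=\Phi(t)=4$. Then
\[
\nabla^2(\phi\cdot A\phi)^2=8\,\phi\cdot A^2\phi+4(\Tr A)\,\phi\cdot A\phi=8\,\phi\cdot(A^2+2A)\phi=8t\,\phi\cdot D\phi ,
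\]
so (\ref{square}) solves (\ref{VC}). The symmetries act orthogonally and commute with $D$, hence with $A$.

\head{Proof that (i) implies (ii)}
We use the standard pairing of copositive and completely positive matrices \cite{copos}. Take $D$ diagonal. Averaging over the sign changes $\phi_i\to-\phi_i$ preserves both $V_4\ge0$ and (\ref{VC}). We may therefore assume $V_4=\sum_{ij}Z_{ij}\phi_i^2\phi_j^2$, where $Z$ is symmetric and $u\cdot Zu\ge0$ for every vector $u$ with non-negative entries. Equation (\ref{VC}) becomes
\[
d_i=8\Big(2Z_{ii}+\sum_jZ_{ij}\Big).
\]
Rescale the weights so that $\sum w_i=\sum w_i^{-1}\le n+4$, and put
\[
c_i=\tfrac12\big(w_i^{1/2}+w_i^{-1/2}\big),\qquad s_i=\tfrac12\big(w_i^{1/2}-w_i^{-1/2}\big).
\]
Then $c_i>|s_i|$, $c\cdot s=0$ and $|s|^2=\frac14\sum(w_i+w_i^{-1}-2)\le2$. Since $\sqrt{w_iw_j}\,(c_ic_j-s_is_j)=(w_i+w_j)/2$,
\begin{equation}
\sum_iw_id_i=8\sum_{ij}Z_{ij}\sqrt{w_iw_j}\,K_{ij},\qquad K=2\cdot{\bf1}+cc^T-ss^T .
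\label{K}
\end{equation}
It is enough to write $K$ as a sum of matrices $uu^T$ with entrywise non-negative $u$, because each of these contributes a non-negative amount to (\ref{K}).

This is immediate if $s=0$. Otherwise $s$ has entries of both signs, because $c\cdot s=0$. Write $s=p-q$, where $p$ and $q$ are non-negative and have disjoint supports $I$ and $J$. Let $\Pi_I,\Pi_J$ be the corresponding projectors and $e_i$ the basis vectors. For $i\in I$ and $j\in J$ define the non-negative vectors
\[
u^{ij}=c-p-q+\frac{|p|^2}{p_i}e_i+\frac{|q|^2}{q_j}e_j,\qquad r^{ij}=q_je_i+p_ie_j .
\]
Draw $i$ and $j$ independently, with probabilities $p_i^2/|p|^2$ and $q_j^2/|q|^2$. The vector $|p|^2e_i/p_i$ then has mean $p$ and second moment $|p|^2\Pi_I$, and likewise for $q$. Thus $u^{ij}$ has mean $c$, and
\[
\sum_{ij}\frac{p_i^2q_j^2}{|p|^2|q|^2}\,u^{ij}(u^{ij})^T=cc^T+|p|^2\Pi_I-pp^T+|q|^2\Pi_J-qq^T .
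\]
Direct summation also gives
\[
\sum_{ij}r^{ij}(r^{ij})^T=|q|^2\Pi_I+|p|^2\Pi_J+pq^T+qp^T .
\]
These two matrices add up to $cc^T-ss^T+|s|^2(\Pi_I+\Pi_J)$. What remains of $K$ is $2\cdot{\bf1}-|s|^2(\Pi_I+\Pi_J)$. Since $|s|^2\le2$, it is a non-negative combination of the $e_ie_i^T$.

\head{Proof that (ii) implies (iii)}
If no $d_i$ is negative, then $\Phi\to\infty$ as $t\to\infty$. Otherwise $\Phi$ is strictly concave on $[0,1/|d_{\min}|]$, and $\Phi'\to-\infty$ at the right end. The choice $w_i=1$ in (ii) shows that $\Phi'(0)\ge0$, so $\Phi'(t_*)=0$ for some $t_*$ with $0\le t_*<1/|d_{\min}|$. The weights $w_i=(1+td_i)^{-1/2}$ obey
\[
\sum w_id_i=2\Phi',\qquad\sum w_i^{-1}=n+\Phi,\qquad\sum w_i=n+\Phi-2t\Phi' .
\]
Suppose that $\Phi(t_*)<4$. For $t$ slightly above $t_*$ these weights are then admissible in (ii), while $\Phi'<0$. This is a contradiction. Note that this step uses only weights which are equal on equal eigenvalues.

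\head{Proof of the strict case}
Adding $\epsilon(\phi\cdot\phi)^2/[8(n+2)]$ to $V_4$ shifts $D$ by $\epsilon$. A strictly positive solution therefore exists exactly when $D-\epsilon$ satisfies (iii) for some small $\epsilon>0$. As $\Phi$ is continuous and strictly increasing in each $d_i$, this is equivalent to $\Phi(t)>4$ for some $t$. \hfill$\square$

\medskip
The Laplacian $\nabla^2V_4$ also governs thermal masses. In that context the case of two multiplets goes back to Weinberg \cite{Weinberg}, and the inequality with $w_i=1$ is the known argument of averaging $V_4$ over a sphere (see e.g.\ \cite{Heat}). We now draw four consequences of the theorem.

\head{Spectators never help}
Deleting an eigenvalue $d_i\le0$ cannot decrease $\Phi$ or shrink its domain. Hence, if (\ref{VC}) has a non-negative solution with spectators, it has one without them for the same gauge and Yukawa couplings.

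\head{Two multiplets}
Let $D$ have eigenvalues $d_1,d_2$ with multiplicities $n_1,n_2$. It suffices to test (ii) on two weights. Their ratio is admissible when it lies in $[\eta,1/\eta]$, where $0<\eta<1$ and
\[
\eta+\eta^{-1}=2+\frac{8(n_1+n_2+2)}{n_1n_2}.
\]
By linearity, a non-negative solution exists if and only if
\begin{equation}
\eta\,n_1d_1+n_2d_2\ge0\qquad\text{and}\qquad n_1d_1+\eta\,n_2d_2\ge0 .
\label{two}
\end{equation}

\head{Inert multiplets}
Suppose that only $H$ has Yukawa couplings. Any further scalar with weak isospin or colour supplies at least three eigenvalues $d\le-\frac92g^2$. Delete all other spectator eigenvalues. For $(n_1,n_2)=(4,3)$ one has $\eta=4-\sqrt{15}$, and (\ref{two}) requires $12\eta a\ge13.5\,g^2$. But (\ref{ytop}) gives $a\le6.9\,g^2$, so $12\eta a<10.6\,g^2$. No such model can satisfy both BFB and the Veltman conditions at any scale between $m_t$ and $M_{\rm Pl}$, whatever its potential.

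\head{Bound on the triplet Yukawa coupling}
For the HTM, $(n_1,n_2)=(4,6)$ and $\eta=3-2\sqrt2$. With any spectators, BFB and the Veltman conditions thus imply
\begin{equation}
\boxed{\ 4F\ge3(2g^2+g'^2)-(3-2\sqrt2)\,a\ }
\label{Fbound}
\end{equation}
For $a>0$ and no spectators this condition is also sufficient, and equality is attained by
\[
V_4=\frac a{2\sqrt2}\Big[H^\dagger H-\Big(1-\frac1{\sqrt2}\Big)\Tr\Delta^\dagger\Delta\Big]^2 .
\]
If residual coefficients $T_d$ and $T_t$ are tolerated, the same argument applies with $a\to a+T_d/3$ and $b\to b+T_t$. The left side of (\ref{Fbound}) is then replaced by $4F+T_t+\eta T_d/3$.

\section{Phenomenology}

\head{Weak-scale couplings}
We first follow \cite{CCR,CK}, and take the minimal model with weak-scale couplings and $\lambda=0.52$. By (\ref{T}), the mVC are equivalent to
\begin{equation}
\kappa=2.31,\qquad F=1.30+\sigma/4 .
\end{equation}
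BFB gives $F\ge1.30$, so (\ref{numass}) implies $2v_t^2=\sum m_i^2/F\le4.80\times10^{-3}$ eV$^2$. Equation (\ref{master}) then yields $\bar M^2>258$ TeV$^2$, and all the heavy Higgs bosons lie above 16 TeV.

Solutions do exist. The choice $\lambda_1=\kappa/2$, $\lambda_3=\lambda_4=0$ and $0<\lambda_2\le1$ satisfies BFB and all the unitarity conditions listed in \cite{CCR}. It leaves $\mu$, and hence $M$, free. The mVC therefore give no upper bound on the masses.

\head{Arbitrary cutoff}
The leading logarithms multiplying $\Lambda^2$ are summed to all orders by evaluating the couplings in (\ref{str}) at $Q=\Lambda$ \cite{EJ}. We thus impose the mVC and BFB at any $\Lambda$ with $Q_0\le\Lambda\le M_{\rm Pl}$, and allow arbitrary spectators. The quartic couplings at $\Lambda$ are unknown, but (\ref{Fbound}) does not contain them. Using $a\le6.9\,g^2$ and (\ref{CS}),
\begin{equation}
4F(\Lambda)\ge4.8\,g^2+3g'^2\ge1.89,\qquad\text{so that}\qquad F(\Lambda)\ge0.47 .
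\label{FL}
\end{equation}

It remains to run this bound down to $Q_0$ without knowing the flavour structure. Let $x_i$ be the eigenvalues of $X$, let $x$ be the largest, and set $U=6x+2F\ge4F$. Equation (\ref{RGf}) preserves the order of the eigenvalues and gives
\[
\frac{dx_i}{d\tau}\le x_i\,(U-G_0),\qquad\frac d{d\tau}\frac{x_i}x=6(x_i-x)\frac{x_i}x\le0 .
\]
The first relation implies $dU/d\tau\le U(U-G_0)$, so $(1/U-1/G_0)\,e^{-G_0\tau}$ never decreases. The second shows that $F/U$ never increases. With $E=(Q_0/\Lambda)^{G_0/8\pi^2}$, these facts and (\ref{FL}) give
\begin{equation}
\frac1{U(Q_0)}\le\frac{1-E}{G_0}+\frac E{U(\Lambda)}\le\frac{1-E}{G_0}+\frac E{0.47}\,\frac{F(Q_0)}{U(Q_0)} .
\label{flow}
\end{equation}
The last expression decreases with $E$, because $F/U\le1/4$ and $4\times0.47>G_0$. Since $E\ge e^{-G_0/2}>0.48$, we may replace $E$ by 0.48. Multiplying by $U(Q_0)$, we obtain a bound independent of the cutoff:
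\begin{equation}
2.16\,x(Q_0)+1.74\,F(Q_0)\ge1 .
\end{equation}
Now $x_i(Q_0)=m_i^2/2v_t^2$, so (\ref{numass}) gives
\begin{equation}
2v_t^2\le2.16\,m_{\max}^2+1.74\sum m_i^2\le0.0176\ {\rm eV}^2 .
\end{equation}
By (\ref{master}), $\bar M^2>70.4$ TeV$^2$. Subtracting the largest possible splitting,
\begin{equation}
\boxed{\ m_{H^0},\ m_{A^0},\ m_{H^\pm},\ m_{H^{\pm\pm}}>8.3\ {\rm TeV}\ }
\end{equation}

\head{Approximate cancellation}
Suppose only that $|T_d|,|T_t|\le0.4$ at $\Lambda$. Then
\[
U(\Lambda)\ge4F(\Lambda)\ge1.89-0.4\,(1+\eta/3)>G_0 ,
\]
and the first inequality in (\ref{flow}) gives $U(Q_0)\ge G_0$. Hence $2v_t^2\le(6m_{\max}^2+2\sum m_i^2)/G_0\le0.0227$ eV$^2$, and all the masses still exceed 7.3 TeV.

\medskip
The Theorem is exact, but it concerns boundedness only and does not guarantee perturbative couplings. The mass limits have one-loop accuracy and treat the quoted experimental limits as strict. They omit the QED correction to the $\mu\to e\gamma$ rate, which would lower them by several per cent. They do not cover metastable potentials, new fermions, or the doublet condition imposed alone.

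In summary, the inequality (\ref{crit}) decides whether the quadratic divergences of a renormalisable theory can cancel at one loop with a non-negative quartic potential. In type II seesaw models it forces a large lepton Yukawa coupling, and with it a heavy triplet. Table~\ref{tab} collects the mass limits. Its last row repeats the three computations with the laboratory limit on the neutrino mass, using $m_{H^{\pm\pm}}^2>8\bar M^2/9$. The spectrum of \cite{CCR} is thus excluded even without cosmological input.

\begin{table}[!h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|c|}
\hline
$m_\Phi$ & Reported in \cite{CCR} & mVC, weak scale & mVC, any $\Lambda$ & $|T_{d,t}|\le0.4$, any $\Lambda$\\
\hline\hline
$H^0$, $A^0$ & 206.8 GeV & $>16$ TeV & $>8.3$ TeV & $>7.3$ TeV\\
$H^\pm$ & 161--288 GeV & $>16$ TeV & $>8.3$ TeV & $>7.3$ TeV\\
$H^{\pm\pm}$ & 90--351 GeV & $>16$ TeV & $>8.3$ TeV & $>7.3$ TeV\\
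\hline
$H^{\pm\pm}$ (lab.) & & $>1.5$ TeV & $>0.85$ TeV & $>0.80$ TeV\\
\hline
\end{tabular}
\caption{Limits on the heavy Higgs masses from the mVC, BFB, unitarity and $\mu\to e\gamma$. The lower limits in the first three rows use $\sum m_i\le0.12$ eV, and those in the last row use only $m_{\min}\le0.45$ eV. The last two columns hold for all $\Lambda\le M_{\rm Pl}$ and any spectators.}
\label{tab}
\end{table}

\end{document}
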